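\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\title{A homological Stallings--Dunwoody theorem for Lie algebras}
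\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B55, 17B35, 20J05}

\begin{document}

\begin{abstract}
We show that every Lie algebra $L$ of type $\FP$ over an algebraically closed field of characteristic zero has a canonical finite family of vertex subalgebras, which are proper when $\Ho^1(L,U(L))\neq0$ and carry all the homology of $L$ in degrees at least two. Unless $\cd L\le 1$, they fit into a short exact sequence which plays the role of an action on a tree with trivial edge stabilizers. No grading is assumed. The main step is a homological version for Lie algebras of the almost stability theorem of Dicks and Dunwoody. As applications we obtain a cohomological Kurosh theorem and a criterion for the coherence of $U(L)$.
\end{abstract}

\maketitle

\section{Introduction}

A splitting of a group yields an exact sequence of permutation modules. The deepest part of the theory of groups acting on trees goes in the opposite direction, from cohomology to trees. Stallings \cite{St} proved that a finitely generated torsion-free group $G$ with $\Ho^1(G,\mathbb ZG)\ne0$ is infinite cyclic or a free product. It follows that every finitely generated torsion-free group acts on a tree with trivial edge stabilizers, the non-trivial vertex stabilizers being its maximal one-ended subgroups, which form finitely many conjugacy classes. Dunwoody \cite{Du} built trees out of derivations, and this culminated in the almost stability theorem \cite[Chapter III]{DD}.

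For Lie algebras the first direction is due to Kochloukova and Mart\'inez-P\'erez \cite[Theorem A]{KM}: the fundamental Lie algebra $L$ of a graph of Lie algebras admits an exact sequence
\begin{equation}\label{KMseq}
0\to\oplus_e\, U(L)\otimes_{U(L_e)}k\to\oplus_v\, U(L)\otimes_{U(L_v)}k\to k\to0 .
\end{equation}
The opposite direction meets two obstacles. There is no Cayley graph to cut. Moreover, the literal analogue of Stallings' theorem is false: Feldman \cite{F}, using an example of Shirshov, found a Lie algebra with infinitely many ends which is not a free product, and a graded example is given in \cite[Section 6]{KM}. The Kurosh subgroup theorem fails as well, although Blumer \cite{Blu} has proved a version of it for a class of Koszul Lie algebras.

In this paper we show that an exact sequence like (\ref{KMseq}) can nevertheless be recovered from $\Ho^1(L,U(L))$, if the vertex modules are allowed to be infinitesimally thickened. Throughout, $k$ is an algebraically closed field of characteristic zero. A Lie algebra $L$ is of \emph{type $\FP$} if $k$ has a finite resolution by finitely generated projective $U(L)$-modules. This holds, for instance, for every finitely presented Lie algebra of cohomological dimension at most two. A Lie algebra $H\neq0$ is \emph{one-ended} if $\Ho^1(H,U(H))=0$. We call a subalgebra $A\le L$ \emph{elliptic} if every derivation $L\to U(L)$ restricts to an inner derivation of $A$. A $U(L)$-module is \emph{$A$-filtered} if it is the union of a chain of submodules $0=Y_0\subseteq Y_1\subseteq\cdots$ in which every factor $Y_{i+1}/Y_i$ is induced from a $U(A)$-module.

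\begin{theorema}
Let $L$ be a Lie algebra of type $\FP$. Then $L$ has only finitely many maximal elliptic subalgebras of dimension at least two, say $A_1,\dots,A_s$, and the following hold.

a) $A_i\cap A_j=0$ for $i\ne j$, and every one-ended subalgebra of $L$ lies in some $A_i$. If $\Ho^1(L,U(L))\ne0$, then every $A_i$ is a proper subalgebra.

b) $s=0$ if and only if $\cd L\le1$.

c) If $s\ge1$, there is a short exact sequence of $U(L)$-modules
$$0\to E_0\to V_1\oplus\dots\oplus V_s\to k\to0$$
in which $E_0$ is flat and $V_i$ is $A_i$-filtered, with first term $U(L)\otimes_{U(A_i)}k$.
\end{theorema}

We call $A_1,\dots,A_s$ the \emph{vertex subalgebras} of $L$. They control the homological behaviour of all subalgebras and all modules. The first part of the next result is a cohomological Kurosh theorem.

\begin{theoremb}
Let $L$ be of type $\FP$, with vertex subalgebras $A_1,\dots,A_s$.

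a) For every subalgebra $H\le L$ we have
$$\cd H\le\max\{1,\cd(H\cap A_1),\dots,\cd(H\cap A_s)\}.$$
In particular, if $\Ho^1(L,U(L))\ne0$ and $\cd L\ge2$, then $L$ has a proper subalgebra of the same cohomological dimension.

b) A $U(L)$-module which is flat over every $U(A_i)$ has flat dimension at most one. If in addition it embeds in a product of copies of $U(L)$, then it is flat.
\end{theoremb}

In \cite[Theorem C]{KM} the coherence of $U(L)$ is deduced from a given decomposition as a graph of Lie algebras. Theorem B yields a criterion for which no decomposition has to be given.

\begin{theoremc}
Let $L$ be of type $\FP$. Then $U(L)$ is coherent if and only if $U(A_i)$ is coherent for every vertex subalgebra $A_i$.
\end{theoremc}

All these results come from a theorem about a single derivation $d:L\to F$ into a free module. For $p\in F$ put
$$L_p=\{x\in L\mid d(x)+xp=0\}.$$
This is the stabilizer of $p$ for the action of $L$ on $F$ by affine vector fields. The affine space $F$ replaces the almost equality class of \cite{DD}. The permutation module on that class is replaced by the module $V=\oplus_{p\in F}V_p$ of finitely supported distributions on $F$, defined in Section \ref{vertex}.

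\begin{theoremd}
Let $L$ be of type $\FP$ and let $d:L\to F$ be a derivation into a finitely generated free $U(L)$-module. Then each $V_p$ is $L_p$-filtered, and the kernel of the augmentation $\oplus_{p\in F}V_p\to k$ is flat.
\end{theoremd}

In place of the combinatorics of cuts, the proof uses invariant polynomial functions on $F$. In Section \ref{invariants} we construct finitely many invariants and show that, on each of their level sets, the relevant formal distributions are determined by finitely many moments and so have finite support. The invariants also act on homology in degrees at least two. In Section \ref{stability} we show that they act algebraically, and Theorem D follows by taking a common eigenvector.

Our conclusions are homological, and we do not obtain a presentation of $L$ over its vertex subalgebras. In particular we do not address whether $\cd L\le1$ forces $L$ to be free, which fails in characteristic greater than two \cite{MUZ}. In Section \ref{example} we show that the thickening in Theorem A cannot be omitted.

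By module we mean \emph{left} module. We write $U=U(L)$, $\epsilon:U\to k$ for the augmentation and $I$ for its kernel. A \emph{derivation} $d:L\to M$ into a module is a linear map with $d([x,y])=xd(y)-yd(x)$. It is \emph{inner} if $d(x)=xm$ for some $m\in M$.

\section{Modules over enveloping algebras}

\subsection{Tensor products}\label{tensor}
Unadorned tensor products are over $k$ and carry the diagonal action. We use the following standard facts, see \cite[Chapter XIII]{CE} and \cite[Section 2]{KM}. The ring $U$ is a domain of global dimension $\cd L$, and it is free over $U(A)$ for every $A\le L$. There is an isomorphism
$$M\otimes(U\otimes_{U(A)}W)\cong U\otimes_{U(A)}(M\otimes W).$$
We say that a module $P$ is \emph{free on} a subspace $W$ if $U\otimes W\to P$ is bijective. In that case $M\otimes P$ is free on $M\otimes W$. Thus tensoring with any module preserves projectivity and flatness, and $\fd(N\otimes M)\le\fd N$, where $\fd$ denotes flat dimension. We identify the symmetric power $\Sym^jP$ with the symmetric tensors in $P^{\otimes j}$. It is a direct summand, so it is projective when $P$ is projective and $j\geq1$.

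Let $u\mapsto u^*$ be the antipode of $U$, so that $x^*=-x$ for $x\in L$. Using it to view $N$ as a right module, we have $\Tor^U_n(N,M)\cong\Ho_n(L,N\otimes M)$.

\begin{lemma}\label{filtered}
Let $Y$ be an $A$-filtered module. Then $\pd Y\le\cd A$, and $Y$ is free if $A=0$. If a module $N$ is flat over $U(A)$, then $\Ho_n(L,N\otimes Y)=0$ for $n\ge1$.
\end{lemma}

\begin{proof}
The corresponding statements hold for induced modules, the last one by Shapiro's lemma. They pass to $Y$: the first by Auslander's lemma \cite[Proposition 3]{Au}, the second because the chain splits, and the last because homology commutes with direct limits.
\end{proof}

\subsection{Torsionless modules}
For a module $Y$ let $\ft(Y)$ be the intersection of the kernels of all homomorphisms $Y\to U$. We call $Y$ \emph{torsionless} if $\ft(Y)=0$. Note that $Y/\ft(Y)$ is torsionless, that $\ft$ is functorial, and that $\ft(Y\oplus P)=\ft(Y)$ when $P$ is projective.

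By a theorem of Cohn \cite{Co}, see also \cite{Li}, $U$ embeds in a division ring $\cD$ to which the valuation $-\deg$ of the PBW filtration extends, in such a way that the fractions $uv^{-1}$ are dense. Hence every non-zero $q\in\cD$ has a symbol $\sigma(q)$, which is a quotient of homogeneous elements of the polynomial ring $\Sym L$, and $\sigma$ is multiplicative.

\begin{lemma}\label{cohn}
a) A finitely generated torsionless module embeds in a finitely generated free module.

b) Let $x,y\in L$ be linearly independent and $q\in\cD$. If $xq,yq\in U$, then $q\in U$.
\end{lemma}

\begin{proof}
a) Let $y_1,\dots,y_g$ generate $Y$. The columns $(h(y_i))_i$, for $h\in\Hom_U(Y,U)$, span a right $\cD$-subspace of $\cD^g$. Choose finitely many $h$ whose columns span it. An element of $Y$ killed by these is killed by every $h$.

b) If $q\ne0$, then $x\sigma(q)$ and $y\sigma(q)$ are polynomials, so $\sigma(q)$ is a polynomial and $\deg q\ge0$. Subtracting from $q$ an element of $U$ with the same symbol preserves the hypothesis and lowers the degree. After finitely many steps we reach $0$.
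\end{proof}

\subsection{Recognizing induced modules}
The next lemma is a form of the familiar imprimitivity argument for Lie algebras, compare \cite{Bla}.

\begin{lemma}\label{connection}
Let $c:L\to F$ be a derivation into any module, with kernel $A$. Let $Y$ be a module with a linear map $\nabla:Y\to F\otimes Y$ such that
\begin{equation}\label{leibniz}
\nabla(xy)=x\nabla(y)+c(x)\otimes y\qquad(x\in L,\ y\in Y).
\end{equation}
Assume that each element of $Y$ is killed by some iterate $\nabla^j:Y\to F^{\otimes j}\otimes Y$. Then $Y$ is $A$-filtered, with first term $U\otimes_{U(A)}\Ker\nabla$.
\end{lemma}

\begin{proof}
The subspace $W=\Ker\nabla$ is a $U(A)$-submodule. By induction, $\nabla^j(xy)-x\nabla^j(y)$ is the sum of the $j$ tensors obtained by inserting $c(x)$ among the $F$-factors of $\nabla^{j-1}(y)$. Therefore, for $w\in W$ and $x_1,\dots,x_j\in L$, we have $\nabla^j(x_1\cdots x_iw)=0$ if $i<j$, and
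$$\nabla^j(x_1\cdots x_jw)=\sum_{\pi\in \mathfrak S_j}c(x_{\pi(1)})\otimes\dots\otimes c(x_{\pi(j)})\otimes w .$$
Since $c$ embeds $L/A$ in $F$ and the characteristic is zero, the PBW theorem shows that $U\otimes_{U(A)}W\to Y$ is injective. Its image $Y_1$ satisfies $\nabla(Y_1)\subseteq F\otimes Y_1$, so we may repeat the argument in $Y/Y_1$ to define $Y_2$, and so on. If $\nabla^j(y)=0$, then $\nabla^{j-1}$ kills the image of $y$ in $Y/Y_1$. Hence $y\in Y_j$, and $Y=\cup_jY_j$.
\end{proof}

\section{The vertex module of a derivation and the associated short exact sequence}\label{vertex}

Fix a finitely generated free module $F$ and a derivation $d:L\to F$. Consider the algebra of formal power series $T=\prod_{j\ge0}\Sym^jF$. The action of $x\in L$ on $F$ extends to a derivation $\theta_x$ of this algebra. As $d$ is a derivation, the formula
$$x\cdot f=\theta_x(f)+d(x)f\qquad(f\in T)$$
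makes $T$ into a $U$-module. The constant term $\epsilon:T\to k$ is a homomorphism.

Let $T_j$ be the quotient of $T$ by the terms of degree greater than $j$, and let $T_j^+$ be the kernel of $\epsilon:T_j\to k$. The module $T_j^+$ has a finite filtration with factors $\Sym^iF$, $1\le i\le j$, on which $L$ acts in the usual way. Thus \emph{$T_j^+$ is projective and has $\Sym^jF$ as a direct summand.} The comultiplication of the symmetric algebra, for which $F$ consists of primitive elements, induces module homomorphisms
$$\Delta:T_{i+j}\to T_i\otimes T_j .$$
For $i=1$ we have $\Delta(f)=1\otimes f+\nabla(f)$, where $\nabla$ is the usual differential. For $\varphi$ in the dual vector space $F^\vee$ we write $\partial_\varphi=(\varphi\otimes1)\nabla$ for the corresponding partial derivative on $T$.

For $p\in F$ set $V_p=(\Sym F)\,e^p\subseteq T$. Since
\begin{equation}\label{action}
x\cdot(fe^p)=\big(\theta_x(f)+(d(x)+xp)f\big)e^p,
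\end{equation}
this is a submodule. The operator $\partial_\varphi-\varphi(p)$ is locally nilpotent on $V_p$, so the sum $V$ of all the $V_p$ is direct. We obtain a short exact sequence
\begin{equation}\label{ses}
0\to E\to V=\oplus_{p\in F}V_p\overset{\epsilon}{\longrightarrow}k\to0 .
\end{equation}
Observe that $L_p\cap L_q=0$ for $p\ne q$, because $U$ is a domain. We call a module \emph{$d$-flat} if it is flat over $U(L_p)$ for every $p\in F$. If $N$ is $d$-flat, so is $N\otimes M$ for every module $M$.

\begin{lemma}\label{basic}
a) $V_p$ is $L_p$-filtered, with first term $U\otimes_{U(L_p)}k$. Its restriction to a subalgebra $H$ is $(H\cap L_p)$-filtered.

b) If $N$ is $d$-flat, then $\Ho_n(L,N\otimes V)=0$ for $n\ge1$.

c) $E$ is torsionless and $d$-flat.
\end{lemma}

\begin{proof}
a) By (\ref{action}), the map $fe^p\mapsto\nabla(f)e^p$ satisfies (\ref{leibniz}) for the derivation $c(x)=d(x)+xp$. It is locally nilpotent with kernel $ke^p$. Apply Lemma \ref{connection} to $L$ and to $H$.

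b) This follows from a) and Lemma \ref{filtered}.

c) $E$ embeds in the product of the projective modules $T_j^+$, so it is torsionless. The vector $e^p$ is killed by $L_p$ and has augmentation $1$. Hence, as $U(L_p)$-modules,
$$E\cong V/ke^p\cong(\oplus_{j\ge1}\Sym^jF)\oplus(\oplus_{q\ne p}V_q).$$
The first summand is projective. The second is free, by a) and Lemma \ref{filtered}.
\end{proof}

\section{Invariants and their level sets}\label{invariants}

In this section $L$ is any finitely generated Lie algebra. We write $F=U^g$, so that $F$ is free on $W=k^g$. An \emph{invariant} is a module homomorphism $r:T_t\to k$, for some $t$, with $r(1)=0$. It should be thought of as the polynomial function $p\mapsto r(e^p)$ on $F$.

Our first lemma corresponds to the fact that a cut in a Cayley graph crosses only finitely many of its translates. Recall that $F\otimes F$ is free on $F\otimes W$. So for every subspace $F_0\subseteq F$ the module
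$$P=(F\otimes F)/U(F_0\otimes W)$$
is free on $(F/F_0)\otimes W$. Let $\ell_0:F\otimes F\to P$ be the projection.

\begin{lemma}\label{locality}
There is a finite dimensional subspace $F_0\subseteq F$ such that the restriction of $\ell_0$ to $\Sym^2F$ extends to a homomorphism $\ell:T_2\to P$.
\end{lemma}

\begin{proof}
Choose a retraction of modules $\pi:T_2^+\to\Sym^2F$. The map $x\mapsto\pi(x\cdot1)$ is a derivation $L\to F\otimes F$. Choose $F_0$ so that its values on a finite generating set of $L$ lie in $U(F_0\otimes W)$. Then all its values do. Hence $\ell_0\pi$ extends to a homomorphism $\ell$ on $T_2$ with $\ell(1)=0$.
\end{proof}

We fix such $F_0$ and $\ell$. For a linear map $\rho:\Sym^tF\to k$ and $j\ge t$, \emph{contraction with $\rho$} is the map $\Sym^jF\to\Sym^{j-t}F$ which applies $\rho$ to the first $t$ factors.

\begin{lemma}\label{enough}
There are invariants $r_1,\dots,r_m:T_t\to k$ and an integer $\beta\ge t\geq 2$ with the following property. Let $\rho_a$ be the restriction of $r_a$ to $\Sym^tF$. For $j\ge\beta$, no non-zero element of $\Sym^jF_0$ is killed by contraction with all of $\rho_1,\dots,\rho_m$.
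\end{lemma}

\begin{proof}
A homomorphism $h:T_t^+\to k$ extends to an invariant if and only if the character $x\mapsto h(x\cdot1)$ of $L$ is zero. These characters form a subspace $C_t$ of the finite dimensional space $(L/[L,L])^\vee$, and $C_t\subseteq C_{t+1}$. Choose an even $t\geq2$ with $C_t=C_{t-1}$. Any homomorphism $\rho:\Sym^tF\to k$ extends to $T_t^+$. By subtracting a homomorphism which factors through $T_{t-1}^+$, we can make the character of the extension zero. Thus every such $\rho$ is the restriction of an invariant.

For $\psi\in U^\vee$ and $1\le i\le g$, the map $p\otimes q\mapsto\psi(p_i^*q_i)$ is a homomorphism $F\otimes F\to k$, because $(xu)^*v+u^*(xv)=0$ for $x\in L$. Its $(t/2)$-th tensor power restricts to a homomorphism $\rho:\Sym^tF\to k$ with
$$\rho(p^{\otimes t})=\psi(p_i^*p_i)^{t/2}.$$
For $p\in F_0$ the elements $p_i^*p_i$ lie in a fixed finite dimensional subspace of $U$. As $U$ is a domain, they all vanish only if $p=0$. So we can choose finitely many of these maps, $\rho_1,\dots,\rho_m$, such that the forms $p\mapsto\rho_a(p^{\otimes t})$ have no common zero in $F_0\smallsetminus\{0\}$. By the Nullstellensatz, the ideal they generate contains all forms on $F_0$ of sufficiently large degree. This gives $\beta$, since contraction with $\rho_a$ is the transpose of multiplication by the corresponding form.
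\end{proof}

We fix $r_1,\dots,r_m$ and $\beta$ as in the lemma, and view the $r_a$ as maps on $T_j$ for every $j\ge t$. Let $\lambda_1,\dots,\lambda_m\in k$ be arbitrary and define
$$Z_j=\{f\in T_j\mid r_a(f)=\lambda_a\epsilon(f)\text{ for }1\le a\le m\}.$$
For $j>t$, truncation gives a short exact sequence of modules
\begin{equation}\label{trunc}
0\to\Sym^jF\to Z_j\to Z_{j-1}\to0 .
\end{equation}

\begin{proposition}\label{split}
The sequence \emph{(\ref{trunc})} splits for every $j>\beta$.
\end{proposition}

\begin{proof}
Consider the homomorphism
$$\Theta:\Sym^{j-1}F\otimes F\to(F^{\otimes(j-2)}\otimes P)\oplus(\Sym^{j-1-t}F\otimes F)^m$$
whose first component applies $\ell_0$ to the last two factors, and whose other components apply $\rho_1,\dots,\rho_m$ to the first $t$ factors. The source is free on $\Sym^{j-1}F\otimes W$. The target is free on
$$\big(F^{\otimes(j-2)}\otimes(F/F_0)\otimes W\big)\oplus(\Sym^{j-1-t}F\otimes W)^m,$$
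and $\Theta$ maps the first of these subspaces into the second.

This linear map is injective. Indeed, let $w_1,\dots,w_g$ be a basis of $W$ and let $\sum_if_i\otimes w_i$ be in the kernel. The first component shows that $f_i\in F^{\otimes(j-2)}\otimes F_0$. As $f_i$ is symmetric, $f_i\in\Sym^{j-1}F_0$. The other components show that $f_i$ is killed by contraction with every $\rho_a$, so $f_i=0$ by Lemma \ref{enough}. It follows that $\Theta$ is a split monomorphism of modules. So is its restriction to the direct summand $\Sym^jF$.

It remains to extend each component of this restriction to $Z_j$. Composing with a left inverse will then give a retraction $Z_j\to\Sym^jF$. Up to a non-zero scalar, the first component is the restriction of
$$(1\otimes\ell)\Delta:T_j\to T_{j-2}\otimes P,$$
and it takes values in $\Sym^{j-2}F\otimes P$. This is a direct summand of $T_{j-2}\otimes P$, since the quotient $T_{j-3}\otimes P$ is free. Projecting onto it gives the extension. Up to non-zero scalars, the other components are the restrictions of
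$$\big((r_a-\lambda_a\epsilon)\otimes1\big)\Delta:T_j\to T_{j-t},$$
and they take values in $\Sym^{j-t}F$. By the definition of $Z_j$, these maps send $Z_j$ into $T_{j-t}^+$, which retracts onto $\Sym^{j-t}F$.
\end{proof}

\begin{proposition}\label{finite}
The module $\ft(Z_\beta)$ embeds in $V$.
\end{proposition}

\begin{proof}
By Proposition \ref{split}, truncation induces an isomorphism $\ft(Z_j)\to\ft(Z_{j-1})$ for $j>\beta$. Let $X\subseteq T$ be the submodule of those series whose image in $T_j$ lies in $\ft(Z_j)$ for all $j\ge\beta$. Then $X\to\ft(Z_\beta)$ is an isomorphism. We show that $X\subseteq V$.

\medskip
\noindent{\bf Step 1.} \emph{$X$ is closed under the operators $\partial_\varphi$.}

Let $B$ be the preimage of $Z_j$ under $\epsilon\otimes1:T_1\otimes T_j\to T_j$. Then $\Delta(Z_{j+1})\subseteq B$. The quotient $B/(T_1\otimes Z_j)\cong F\otimes(T_j/Z_j)$ is free, so $\ft(B)=\ft(T_1\otimes Z_j)$. For each homomorphism $h:Z_j\to U$ the map $1\otimes h$ takes values in the free module $T_1\otimes U$, so $\ft(T_1\otimes Z_j)\subseteq T_1\otimes\ft(Z_j)$. Therefore $\Delta$ maps $\ft(Z_{j+1})$ into $T_1\otimes\ft(Z_j)$. In particular $\partial_\varphi$ maps $\ft(Z_{j+1})$ into $\ft(Z_j)$.

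\medskip
\noindent{\bf Step 2.} \emph{The derivatives of any $f\in X$ span a finite dimensional space.}

Let $\cP$ be the commutative algebra generated by the $\partial_\varphi$, and let $\cP_\beta$ be the span of the products of at most $\beta$ of them. An element $f'\in X$ is determined by its image in $T_\beta$, that is, by the scalars $\epsilon(Df')$ with $D\in\cP_\beta$. The image of $f$ in $T_{2\beta}$ is a polynomial in finitely many elements of $F$. Hence $\cP_\beta f$ has finite dimensional image in $T_\beta$, and by Step 1 it is itself finite dimensional.

Now let $D'\in\cP$. The element $D'f\in X$ is determined by the scalars $\epsilon(DD'f)=\epsilon(D'Df)$ with $D\in\cP_\beta$, and so by the restriction of $\epsilon\circ D'$ to $\cP_\beta f$. Thus $\dim\cP f\le\dim\cP_\beta f<\infty$.

\medskip
\noindent{\bf Step 3.} \emph{If $f\in T$ and $\dim\cP f<\infty$, then $f\in V$.}

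Decomposing $\cP f$ into generalized eigenspaces, we may assume that there are scalars $\mu(\varphi)$ and an integer $n$ such that $f\neq0$ is killed by every product of $n$ operators $\partial_\varphi-\mu(\varphi)$. The space $\cP f$ contains a common eigenvector. Its constant term is non-zero, since otherwise all its coefficients would vanish. So we may normalize it to be $1+p+\cdots$ with $p\in F$, and then $\mu(\varphi)=\varphi(p)$. It follows that all derivatives of order $n$ of $fe^{-p}$ vanish. Hence $fe^{-p}$ is a polynomial and $f\in V_p$.
\end{proof}

\begin{corollary}\label{key}
Let $n\ge1$ and let $N$ be a $d$-flat module with $\fd N\le n$. Then for all $\lambda_1,\dots,\lambda_m\in k$ the homomorphisms $r_a-\lambda_a\epsilon$ induce an injection
$$\Ho_n(L,N\otimes T_\beta)\to\Ho_n(L,N)^m .$$
\end{corollary}

\begin{proof}
The functor $Y\mapsto\Ho_n(L,N\otimes Y)$ is left exact, so we must show that it vanishes on $Z_\beta$. It vanishes on $V$ by Lemma \ref{basic}, hence on $\ft(Z_\beta)$ by Proposition \ref{finite}. It vanishes on free modules and commutes with direct limits, so by Lemma \ref{cohn} it vanishes on the torsionless module $Z_\beta/\ft(Z_\beta)$.
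\end{proof}

\section{Almost stability for Lie algebras}\label{stability}

From now on $L$ is of type $\FP$. We keep the notation of the last two sections.

\subsection{The action of the invariants on homology}
Let $r:T_t\to k$ be an invariant and let $n\ge2$. For every module $M$ the module $M\otimes T_t^+$ is projective, so $1\otimes\epsilon$ induces an isomorphism $\Ho_n(L,M\otimes T_t)\to\Ho_n(L,M)$. Composing its inverse with the map induced by $1\otimes r$, we get an operator
$$r_*:\Ho_n(L,M)\to\Ho_n(L,M).$$
It is natural in $M$ and does not change if $t$ is increased. Since it is built out of maps induced by module homomorphisms, it commutes with every natural endomorphism of $\Ho_n(L,-)$. In particular the operators $r_*$ commute with each other.

To apply Corollary \ref{key} we need common eigenvectors for these operators. We first find them for modules of finite type. Call a module \emph{stably $\FP$} if it becomes isomorphic to a module of type $\FP$ after adding a projective module to each.

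\begin{lemma}\label{FPcase}
Assume that $k$ is uncountable. If a module $Q$ is $d$-flat and stably $\FP$, then $\pd Q\le1$.
\end{lemma}

\begin{proof}
The flat and projective dimensions of $Q$ agree, as this is true for modules of type $\FP$. Suppose that they equal $n\ge2$. Computing with a resolution of length $n$ by finitely generated projective modules, and dualizing its last map, we obtain a finitely generated module $D\neq0$ and a natural isomorphism
$$\Ho_n(L,Q\otimes M)\cong\Hom_U(D,M).$$
By Yoneda's lemma, $r_{1*},\dots,r_{m*}$ are given by composition with commuting endomorphisms of $D$. These make $D$ a finitely generated module over the polynomial ring $U[z_1,\dots,z_m]$. Let $M$ be a simple quotient. It has countable dimension, so by Dixmier's form of Schur's lemma \cite{Di} each $z_a$ acts on it as a scalar $\lambda_a$.

The projection $D\to M$ is then a non-zero class $\tau\in\Ho_n(L,Q\otimes M)$ with $r_{a*}\tau=\lambda_a\tau$ for all $a$. Its lift to $\Ho_n(L,Q\otimes M\otimes T_\beta)$ contradicts Corollary \ref{key}, applied to $N=Q\otimes M$.
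\end{proof}

We shall use this lemma over a larger field. The next one says that doing so creates no new stabilizers.

\begin{lemma}\label{rational}
Let $K$ be a field containing $k$. If $d(x)+xp=0$ for some $p\in F\otimes K$ and some non-zero $x\in L\otimes K$, then $p\in F$.
\end{lemma}

\begin{proof}
Otherwise some coordinate of $p$, with respect to a $k$-basis of $F$, is transcendental over $k$. Choose a valuation $v$ of $K$ which is trivial on $k$ and negative on this coordinate. Extend $v$ to $L\otimes K$ and $F\otimes K$ by taking the minimum over the coordinates. The enveloping algebra of $L$ over the residue field is a domain, so $v(xp)=v(x)+v(p)<v(x)$. On the other hand $v(d(x))\ge v(x)$, since $d$ is defined over $k$. This is a contradiction.
\end{proof}

\begin{proposition}\label{algebraic}
For every invariant $r$ there is a non-zero polynomial $\chi\in k[z]$ such that $\chi(r_*)=0$ on $\Ho_n(L,M)$, for all $n\ge2$ and all modules $M$.
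\end{proposition}

\begin{proof}
There is an exact sequence
\begin{equation}\label{presentation}
0\to I\to U\oplus T_t^+\to T_t\to0
\end{equation}
given by $u\mapsto(u,-u\cdot1)$ and $(u,f)\mapsto u\cdot1+f$. Its middle term is projective. The map $\epsilon:T_t\to k$ lifts to a map from (\ref{presentation}) to $0\to I\to U\to k\to0$ which is the identity on $I$. Any lift of $r$ restricts to some endomorphism $e$ of $I$. Under the isomorphism $\Ho_n(L,M)\cong\Ho_{n-1}(L,M\otimes I)$, the operator $r_*$ is induced by $e$. So it suffices to find $\chi\neq0$ such that $\chi(e)$ factors through a free module.

Let $K\supsetneq k$ be an uncountable algebraically closed field and let $\lambda\in K\smallsetminus k$. We denote extension of scalars by a subscript $K$. Put
$$Q=\Ker\big(r-\lambda\epsilon:(T_t)_K\to K\big).$$
The map $r-\lambda\epsilon$ is onto. By (\ref{presentation}), $Q\cong Q'/I_K$, where $Q'$ is the kernel of an epimorphism from a projective module to $K$. By Schanuel's lemma, the sum of $Q'$ and a suitable projective module is the sum of $I_K$ and a free module. The finitely generated submodule $I_K\subseteq Q'$ involves only finitely many of the free generators. As $I_K$ is of type $\FP$, we conclude that $Q$ is stably $\FP$.

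Next, $Q$ is flat over every stabilizer $(L_K)_p$. By Lemma \ref{rational} we need only consider $p\in F$. Then $r(e^p)\in k$, so $(r-\lambda\epsilon)(e^p)\ne0$. Thus $Q$ and the projective module $(T_t^+)_K$ are both complements to the line $Ke^p$, which is a submodule for $(L_K)_p$. So they are isomorphic over $U((L_K)_p)$.

Lemma \ref{FPcase}, applied to $L_K$, now gives $\pd Q\le1$. Choose an exact sequence $0\to R\to U^b\to I\to0$ and let $\omega\in J=\Ext_U^1(I,R)$ be its class. As $\Ext^2_{U_K}(Q,R_K)=0$, the map $r-\lambda\epsilon$ induces an epimorphism
$$\Ext^2_{U_K}(K,R_K)\to\Ext^2_{U_K}((T_t)_K,R_K).$$
Both sides are identified with $\Ext^1_{U_K}(I_K,R_K)$, which equals $J\otimes K$ because $I$ is of type $\FP$. The map becomes $\bar e-\lambda$, where $\bar e$ is the operator induced by $e$ on $J$. So $\omega\in(\bar e-\lambda)(J\otimes K)$. Applying a $k(\lambda)$-linear projection $K\to k(\lambda)$ and clearing denominators, we get
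$$\chi(\lambda)\,\omega\in(\bar e-\lambda)J[\lambda]$$
for some $\chi\ne0$. As $\lambda$ is transcendental over $k$, we may substitute $\bar e$ for $\lambda$, and we find $\chi(\bar e)\omega=0$. This says that $\chi(e)$ lifts to a homomorphism $I\to U^b$.
\end{proof}

\subsection{Flatness of the edge module}

\begin{lemma}\label{shift}
Let $n\ge1$, and let $Y\to k$ be a homomorphism such that $\Ho_{n+1}(L,M\otimes Y)\to\Ho_{n+1}(L,M)$ is onto for every module $M$. If $N$ is torsionless, then
$$\Ho_n(L,M\otimes N\otimes Y)\to\Ho_n(L,M\otimes N)$$
is onto for every module $M$.
\end{lemma}

\begin{proof}
By a direct limit argument and Lemma \ref{cohn} we may assume that $N$ is a submodule of a free module $N'$. The connecting map
$$\Ho_{n+1}(L,M\otimes N'/N)\to\Ho_n(L,M\otimes N)$$
is then onto. By hypothesis every class on the left lifts to $\Ho_{n+1}(L,M\otimes N'/N\otimes Y)$. The result follows from the naturality of the connecting map.
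\end{proof}

Together with Lemma \ref{basic}, the next result is Theorem D from the introduction.

\begin{theorem}\label{flat}
The module $E$ in \emph{(\ref{ses})} is flat.
\end{theorem}

\begin{proof}
The number $n=\fd E$ is finite because $\cd L$ is. Suppose that $n\ge1$. We claim that for every module $M$ the connecting map
$$\delta:\Ho_{n+1}(L,M)\to\Ho_n(L,M\otimes E)$$
is zero. Its kernel is the image of $\Ho_{n+1}(L,M\otimes V)$, so it is stable under the operators $r_{1*},\dots,r_{m*}$. These commute, and they are algebraic by Proposition \ref{algebraic}. If $\delta\ne0$, they have a common eigenvector modulo $\Ker\delta$. Thus there are $\tau\in\Ho_{n+1}(L,M)$ and $\lambda_a\in k$ with
$$\delta(\tau)\ne0\qquad\text{and}\qquad\delta(r_{a*}\tau-\lambda_a\tau)=0\quad(1\le a\le m).$$
Lift $\tau$ to $\Ho_{n+1}(L,M\otimes T_\beta)$, and let $\eta\in\Ho_n(L,M\otimes E\otimes T_\beta)$ be the image of the lift under the connecting map. By naturality, $\epsilon$ sends $\eta$ to $\delta(\tau)\neq0$, while every $r_a-\lambda_a\epsilon$ sends $\eta$ to $0$. This contradicts Corollary \ref{key}, since $M\otimes E$ is $d$-flat and has flat dimension at most $n$. The claim follows.

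So Lemma \ref{shift} applies with $Y=V$ and $N=E$. It shows that $\Ho_n(L,M\otimes E)$ is a quotient of $\Ho_n(L,M\otimes E\otimes V)$, which is zero by Lemma \ref{basic}. As $M$ is arbitrary we get $\fd E<n$, a contradiction.
\end{proof}

\begin{corollary}\label{retract}
There is an exact sequence $0\to F'\to Y\to k\to0$, with $F'$ finitely generated and free, such that $Y\to k$ factors through $\epsilon:V\to k$.
\end{corollary}

\begin{proof}
A homomorphism from a finitely presented module to a flat module factors through a finitely generated free module \cite{La}. Thus the map $I\to E$, $u\mapsto u\cdot1$, factors through such a module $F'$. Let $Y$ be the pushout of $I\to U$ and $I\to F'$. The maps $U\to V$, $u\mapsto u\cdot 1$, and $F'\to E$ induce the required homomorphism $Y\to V$.
\end{proof}

\section{Vertex subalgebras and coherence}

We now choose the derivation so that its stabilizers are canonical. Let $x_1,\dots,x_b$ generate $L$. The columns $(c(x_j))_j$, where $c$ runs over all derivations $L\to U$, span a right $\cD$-subspace of $\cD^b$. Choose derivations $d_1,\dots,d_g$ whose columns span it. For every derivation $c:L\to U$ there are then $q_1,\dots,q_g\in\cD$ such that
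\begin{equation}\label{span}
c(x)=d_1(x)q_1+\dots+d_g(x)q_g\qquad(x\in L),
\end{equation}
because both sides are derivations into $\cD$ which agree on generators. Put
$$d=(d_1,\dots,d_g):L\to F=U^g,\qquad\Sigma=\{p\in F\mid\dim L_p\ge2\}.$$

\begin{proposition}\label{canonical}
The maximal elliptic subalgebras of dimension at least two are the $L_p$ with $p\in\Sigma$, and $\Sigma$ is finite.
\end{proposition}

\begin{proof}
The derivation $d$ is inner on any elliptic subalgebra, so such a subalgebra lies in some $L_p$. Conversely let $p\in\Sigma$, and let $c$ be as in (\ref{span}). For $x\in L_p$ we have $c(x)=xq$, where $q=-\sum_ip_iq_i$. By Lemma \ref{cohn}, $q\in U$. So $L_p$ is elliptic. Since distinct stabilizers intersect trivially, the first assertion follows.

Let $Y\to V$ be as in Corollary \ref{retract}. As $Y$ is finitely generated, its image lies in $V'=\oplus_{q\in\Sigma'}V_q$ for a finite set $\Sigma'\subseteq F$. Let $p\in\Sigma$. The extension $Y$ is given by a derivation $L\to F'$, which is inner on the elliptic subalgebra $L_p$. Hence $L_p$ kills an element of $Y$ mapping to $1\in k$, and so it kills a non-zero element of $V'$. If $p\notin\Sigma'$ this is impossible, because $V'$ is then free over $U(L_p)$ by Lemma \ref{basic}. Thus $\Sigma\subseteq\Sigma'$.
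\end{proof}

Write $\Sigma=\{p^{(1)},\dots,p^{(s)}\}$, $A_i=L_{p^{(i)}}$ and $V_i=V_{p^{(i)}}$.

\medskip
\noindent\emph{Proof of Theorem B a).}
Let $M$ be a $U(H)$-module and let $n\geq2$ be greater than every $\cd(H\cap A_i)$. The module $F'$ of Corollary \ref{retract} is free over $U(H)$, so $Y\to k$ induces an isomorphism $\Ho^n(H,M)\to\Ext^n_{U(H)}(Y,M)$. This isomorphism factors through
$$\Ext^n_{U(H)}(V,M)=\prod_{p\in F}\Ext^n_{U(H)}(V_p,M).$$
By Lemmas \ref{basic} and \ref{filtered}, $V_p$ has projective dimension at most $\cd(H\cap L_p)$ over $U(H)$. For $p\notin\Sigma$ this is at most one. So every factor vanishes, and $\Ho^n(H,M)=0$. For the last assertion take $H=L$, and note that $L$ is not elliptic in itself if $\Ho^1(L,U)\neq0$.\qed

\medskip
\noindent\emph{Proof of Theorem A.}
Finiteness is Proposition \ref{canonical}.

a) It only remains to show that a one-ended subalgebra $H$, which necessarily has dimension at least two, is elliptic. Write $U$ as a direct sum of copies of $U(H)$. Each component of a derivation $H\to U$ has the form $x\mapsto xu_\alpha$. Evaluating at one non-zero $x$ shows that almost all $u_\alpha$ are zero, so the derivation is inner.

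b) If $s=0$, then $\cd L\le1$ by Theorem B a). Conversely, if $\cd L\le1$, then $I$ is a direct summand of a finitely generated free module. The inclusion $L\to I$ is a derivation, so on an elliptic subalgebra $A$ it has the form $x=xu$ with $u\in I$. As $U$ is a domain, $A=0$.

c) Let $E_0$ be the kernel of $\epsilon:V_1\oplus\dots\oplus V_s\to k$. There is an exact sequence
$$0\to E_0\to E\to\oplus_{p\notin\Sigma}V_p\to0 .$$
The middle term is flat by Theorem \ref{flat}, and the last one has projective dimension at most one. Hence $E_0$ is flat. The filtration of $V_i$ is given by Lemma \ref{basic}.\qed

\medskip
The long exact sequence in homology now gives the following Mayer--Vietoris formula, which also holds for $s=0$.

\begin{corollary}\label{MV}
For every module $M$ and every $n\ge2$, the augmentation induces an isomorphism
$$\oplus_{i=1}^s\Ho_n(L,M\otimes V_i)\cong\Ho_n(L,M).$$
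\end{corollary}

\noindent\emph{Proof of Theorem B b).}
Let $N$ be flat over every $U(A_i)$. By Lemma \ref{filtered}, $\Ho_n(L,M\otimes N\otimes V_i)=0$ for all $M$ and all $n\ge1$. So $\fd N\le1$ by Corollary \ref{MV}. If $N$ is torsionless, then Lemma \ref{shift}, with $n=1$ and $Y=\oplus_iV_i$, gives $\Ho_1(L,M\otimes N)=0$ for all $M$.\qed

\medskip
\noindent\emph{Proof of Theorem C.}
By Chase's theorem \cite{Ch}, a ring is right coherent if and only if all products of copies of the ring are flat left modules, and in that case all products of flat left modules are flat. For enveloping algebras, left and right coherence are equivalent through the antipode.

If every $U(A_i)$ is coherent, then any product $\prod U$ is flat over every $U(A_i)$. By Theorem B b) it is flat over $U$, so $U$ is coherent. Conversely, if $U$ is coherent, then $\prod U$ is flat over $U$ and hence over $U(A_i)$. So is its direct summand $\prod U(A_i)$.\qed

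\section{An example}\label{example}

We compute the vertex subalgebras for the example of \cite[Section 6]{KM}. Let $M=ka\oplus kb$ be abelian, let $G=M*kx$, and let $S$ be the subalgebra of $G$ generated by $a$, $b$, $[x,a]$ and $[x,b]$. By \cite[Lemma 6.1]{KM}, $S$ is finitely presented and $\dim\Ho_2(S,k)=2$. As $\cd S\le\cd G=2$, it is of type $\FP$. It is also shown in \cite{KM} that $S$ has infinitely many ends and is not a free product of non-zero graded subalgebras.

\begin{lemma}
The only vertex subalgebra of $S$ is $M$. The kernel of the augmentation $U(S)\otimes_{U(M)}k\to k$ is not flat.
\end{lemma}

\begin{proof}
The subalgebra $M$ is one-ended, hence elliptic. Viewing $G$ as an HNN extension of $M$ over $0$, we get from (\ref{KMseq}) an exact sequence
$$0\to U(G)\to U(G)\otimes_{U(M)}k\to k\to0 .$$
Over $S$ this extension is given by a derivation into a free module, which takes values in a finitely generated free summand. So any elliptic subalgebra $A$ of $S$ kills a non-zero element of $U(G)\otimes_{U(M)}k$. By the PBW theorem, every element of $G\smallsetminus M$ acts injectively on this module. Hence $A\le M$.

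If the kernel in the statement were flat, we would have $\Ho_2(S,k)\cong\Ho_2(M,k)$, which is one-dimensional.
\end{proof}

Thus the modules $V_i$ of Theorem A cannot in general be replaced by their first terms. The Lie algebra $S$ is a semidirect product of $M$ with the free Lie algebra on a torsionless $U(M)$-module, namely the augmentation ideal, and it is a subalgebra of a free product. This suggests the following question, which we leave open.

\begin{question}
Let $L$ be of type $\FP$ with vertex subalgebras $A_1,\dots,A_s$. Does $L$ embed in a free product $B_1*\dots*B_s*B$, with $B$ a free Lie algebra, in such a way that $L\cap B_i=A_i$ for every $i$?
\end{question}

\end{document}
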